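\documentclass[reqno,11pt]{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[colorlinks]{hyperref}

\newcommand{\Cat}{\mathsf{C}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cop}{\mathsf{copy}}
\newcommand{\del}{\mathsf{del}}
\newcommand{\swap}{\mathsf{swap}}
\newcommand{\Stoch}{\mathsf{Stoch}}
\newcommand{\FinStoch}{\mathsf{FinStoch}}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\ase}[1]{=_{#1\textrm{-}\mathrm{a.s.}}}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of Bahadur's theorem]{A short proof of Bahadur's theorem,\\ valid in every Markov category}
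\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 62B05; Secondary: 60A05, 18M05}

\begin{abstract}
	Fritz's theory of sufficient statistics in Markov categories culminates in a version of Bahadur's theorem: in a strictly positive Markov category, a complete sufficient statistic is minimal, provided that some minimal sufficient statistic exists. We prove this directly from the definitions, by a two-line lemma and three equalities. The argument needs neither strict positivity nor the existence hypothesis, and it bypasses the Fisher--Neyman theorem. The same lemma gives Basu's theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A sufficient statistic retains everything that a sample says about an unknown parameter, and it is minimal if it can be computed from every other sufficient statistic. Bahadur's theorem says that completeness guarantees minimality. Fritz~\cite{fritz} showed that these notions make sense in any Markov category, and proved abstract versions of the theorems of Fisher--Neyman, Basu and Bahadur. The last of these~\cite[Theorem~16.3]{fritz} is the final theorem of that paper and our main subject. It carries two side conditions: the category is strictly positive, and the model is already known to have a minimal sufficient statistic.

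We give a simpler proof, in which neither condition appears. The idea is as follows. Let $s$ be complete and sufficient, and let $t$ be any sufficient statistic. Given a sample $x$, draw a second sample $x'$ using only $t(x)$. Since $x'$ has the same distribution as $x$, completeness and sufficiency of $s$ force $(s(x),x)$ and $(s(x),x')$ to have the same distribution too. But the pair $(x,x')$ is exchangeable, so this is also the distribution of $(s(x'),x)$. Thus $s(x')$, which was computed from $t(x)$ alone, reproduces $s(x)$. Each of these steps is an equation that holds in every Markov category.

\subsection*{Summary}

\begin{itemize}[leftmargin=.7cm]
	\item Sections~\ref{sec_markov} and~\ref{sec_suff} recall the definitions of Markov category, almost sure equality and sufficiency.
	\item Section~\ref{sec_basu} proves our only lemma (Lemma~\ref{key}) and reads off Basu's theorem (Theorem~\ref{basu}).
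	\item Section~\ref{sec_bahadur} proves the main result (Theorem~\ref{bahadur}).
	\begin{thm*}[Bahadur]
		In every Markov category, every complete sufficient statistic is minimal sufficient.
	\end{thm*}
	\item Section~\ref{sec_fn} is not used in these proofs. It treats the Fisher--Neyman theorem for comparison, and shows that there the positivity hypothesis cannot be dropped.
\end{itemize}

\subsection*{Discussion of prior work}

The framework goes back to Golubtsov~\cite{golubtsov} and to Cho and Jacobs~\cite{cho_jacobs}. All definitions below are those of Fritz~\cite{fritz}. His proof of Bahadur's theorem is the only earlier one in this setting that we know of, and Remark~\ref{compare} compares it with ours. Our argument is also related to the following work.

\begin{itemize}[leftmargin=.7cm]
	\item In measure-theoretic statistics, the theorem goes back to Lehmann and Scheff\'e~\cite{LS} and Bahadur~\cite{bahadur}, and the existence hypothesis is known to be unnecessary. The usual proofs of this use an inequality, either by comparing variances~\cite[Section~2.1]{schervish} or through the Rao--Blackwell theorem~\cite[Theorem~3.2]{KMM}. Such arguments rely on the nonnegativity of probabilities, which a general Markov category does not provide.
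	\item Lemma~\ref{key} abstracts the classical fact that bounded functions of a complete sufficient statistic are uncorrelated with unbiased estimators of zero; see~\cite{LS} and~\cite[Sections~2 and~3]{KMM}. Its proof is the calculation that Fritz uses for Basu's theorem~\cite[Theorem~15.8]{fritz}, carried out for an arbitrary pair of morphisms.
	\item The exchangeability of $(x,x')$ is the familiar self-adjointness of conditional expectation. Jacobs~\cite[Lemma~2.3]{jacobs} has emphasized this property in his categorical study of sufficiency in discrete probability.
\end{itemize}

Our contribution is the observation that the last two ingredients, put together, already prove Bahadur's theorem in an arbitrary Markov category. No result from the literature is used in our proofs.

\subsection*{Conventions and notation}

Composition is written by juxtaposition, so that $gf$ means first $f$ and then $g$. The monoidal unit is $I$, the symmetry is $\swap$, and we suppress associators and unitors.

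\section{Markov categories and almost sure equality}
\label{sec_markov}

\begin{defn}
	A \emph{Markov category} is a symmetric monoidal category with terminal unit $I$, together with a commutative comonoid structure $\cop_X : X \to X \otimes X$, $\del_X : X \to I$ on each object, such that the comonoid on $X \otimes Y$ is the tensor product of those on $X$ and $Y$. A morphism $f : X \to Y$ is \emph{deterministic} if $\cop_Y f = (f \otimes f)\,\cop_X$.
\end{defn}

The guiding example is $\Stoch$, whose objects are measurable spaces and whose morphisms are Markov kernels. From now on we work in an arbitrary Markov category $\Cat$. For $f : X \to Y$ and $g : X \to Z$, we put
\[
	\pair{f,g} \;:=\; (f \otimes g)\,\cop_X \;=\;
	\begin{tikzpicture}[baseline=(current bounding box.center),
		box/.style={draw,fill=white,minimum size=5.5mm,inner sep=1pt}]
		\draw (0,-.4) -- (0,0);
		\draw (-.5,1.4) -- (-.5,.5) to[out=-90,in=180] (0,0) to[out=0,in=-90] (.5,.5) -- (.5,1.4);
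		\fill (0,0) circle (2pt);
		\node[box] at (-.5,.85) {$f$};
		\node[box] at (.5,.85) {$g$};
	\end{tikzpicture}
\]
Functoriality of $\otimes$, commutativity and counitality give, respectively,
\begin{equation}
	\label{rules}
	(h \otimes k)\pair{f,g} = \pair{hf,kg}, \qquad \swap\,\pair{f,g} = \pair{g,f}, \qquad \pair{f,\del_X} = f.
\end{equation}
Since $I$ is terminal, it follows that discarding one output of $\pair{f,g}$ leaves the other component.

\begin{defn}
	Let $p : \Theta \to X$ and $f,g : X \to Y$. We write $f \ase{p} g$ if
	\[
		\pair{f,\id}\,p = \pair{g,\id}\,p,
	\]
	or equivalently if $\pair{\id,f}\,p = \pair{\id,g}\,p$.
\end{defn}

\section{Sufficient statistics}
\label{sec_suff}

We fix a morphism $p : \Theta \to X$, called the \emph{statistical model}, with parameter space $\Theta$ and sample space $X$. A \emph{statistic} is a deterministic morphism with domain $X$. Sufficiency asks for a conditional distribution of the sample given the statistic that does not involve the parameter.

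\begin{defn}
	A statistic $s : X \to V$ is \emph{sufficient} if it has a \emph{witness}, meaning a morphism $\alpha : V \to X$ with
	\begin{equation}
		\label{witness}
		\pair{s,\id}\,p = \pair{\id,\alpha}\,sp.
	\end{equation}
\end{defn}

Discarding the first output of~\eqref{witness} gives
\begin{equation}
	\label{resample}
	p = \alpha s p.
\end{equation}
Composing~\eqref{witness} with $h \otimes k$, for any $h : V \to Y$ and $k : X \to Z$, and then optionally with $\swap$, gives
\begin{equation}
	\label{slide}
	\pair{hs,k}\,p = \pair{h,k\alpha}\,sp, \qquad \pair{k,hs}\,p = \pair{k\alpha,h}\,sp.
\end{equation}

\section{Completeness and Basu's theorem}
\label{sec_basu}

\begin{defn}
	A statistic $s : X \to V$ is \emph{complete} if $usp = vsp$ implies $u \ase{sp} v$, for all $Y$ and all $u,v : V \to Y$.
\end{defn}

In~\cite{fritz} this is phrased as completeness of the morphism $sp$. In $\Stoch$ it is bounded completeness~\cite[Example~15.4]{fritz}. We use it exactly once, to show that the distribution of any quantity, as a function of the parameter, determines its joint distribution with $s$.

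\begin{lem}
	\label{key}
	Let $s$ be a complete sufficient statistic. Then for all $f,g : X \to Y$,
	\[
		fp = gp \qquad \Longrightarrow \qquad \pair{s,f}\,p = \pair{s,g}\,p.
	\]
\end{lem}

\begin{proof}
	Let $\alpha$ be a witness for $s$. By~\eqref{resample}, the hypothesis reads $f\alpha sp = g\alpha sp$, so completeness gives $\pair{\id,f\alpha}\,sp = \pair{\id,g\alpha}\,sp$. By~\eqref{slide}, this is the claim.
\end{proof}

A statistic $a : X \to W$ is \emph{ancillary} if $ap = \psi\,\del_\Theta$ for some $\psi : I \to W$. Comparing $a$ with the constant morphism $\psi\,\del_X$ yields Basu's theorem~\cite{basu} in the form of~\cite[Theorem~15.8]{fritz}.

\begin{thm}[Basu]
	\label{basu}
	A complete sufficient statistic $s$ and an ancillary statistic $a$ are independent given the parameter: $\pair{s,a}\,p = \pair{sp,ap}$.
\end{thm}

\begin{proof}
	Since $ap = \psi\,\del_X\,p$, Lemma~\ref{key} and~\eqref{rules} give
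	\[
		\pair{s,a}\,p = \pair{s,\psi\,\del_X}\,p = sp \otimes \psi = \pair{sp,ap}. \qedhere
	\]
\end{proof}

\section{Minimality and Bahadur's theorem}
\label{sec_bahadur}

\begin{defn}[{\cite[Definitions~16.1 and~16.2]{fritz}}]
	For statistics $s : X \to V$ and $t : X \to W$, we write $s \leq t$ if $s \ase{p} ct$ for some morphism $c : W \to V$. A sufficient statistic $s$ is \emph{minimal sufficient} if $s \leq t$ for every sufficient statistic $t$.
\end{defn}

We now apply the lemma again, this time comparing the sample with its reconstruction from $t$.

\begin{thm}[Bahadur]
	\label{bahadur}
	Let $p : \Theta \to X$ be a statistical model in any Markov category. Then every complete sufficient statistic $s$ for $p$ is minimal sufficient.
\end{thm}

\begin{proof}
	Let $t$ be a sufficient statistic with witness $\beta$. Then $p = \beta t p$ by~\eqref{resample}, and so
	\begin{equation}
		\label{main}
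		\pair{s,\id}\,p \;=\; \pair{s,\beta t}\,p \;=\; \pair{s\beta,\beta}\,tp \;=\; \pair{s\beta t,\id}\,p.
	\end{equation}
	The first step is Lemma~\ref{key} with $f = \id$ and $g = \beta t$. The other two are~\eqref{slide} for $t$ and $\beta$, with $(h,k) = (\beta,s)$ and with $(h,k) = (s\beta,\id)$. Equality of the outer terms is the definition of $s \ase{p} (s\beta)t$. Hence $s \leq t$.
\end{proof}

This contains~\cite[Theorem~16.3]{fritz}, which is the same statement with the two additional hypotheses named in the introduction. It also tells us how to compute $s$ from $t$, namely by applying $s\beta$.

\begin{rem}
	\label{compare}
	The proof in~\cite{fritz} starts from a minimal sufficient statistic and replaces it by an almost surely equal morphism $cs$, with witness $\beta$. It uses completeness to get $\alpha \ase{sp} \beta c$, and combines this with the splitting $s\alpha \ase{sp} \id$ from the Fisher--Neyman theorem to get $s\beta c \ase{sp} \id$. A further three-step calculation moves this equation from $V$ back to $X$, and transitivity of $\leq$ finishes the argument.

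	The proof above needs no auxiliary minimal statistic, no transfer of sufficiency along almost sure equality, no splitting and no transitivity of $\leq$. Its one use of completeness is shared with Basu's theorem, so that all the additional work is the line~\eqref{main}.

	The two hypotheses that we remove play different roles in~\cite{fritz}. Strict positivity enters only through the reference to the Fisher--Neyman theorem, and the direction needed there does not depend on it. The existence hypothesis is the starting point of the argument.
\end{rem}

\begin{ex}
	In $\Stoch$, let $s$ and $t$ be given by measurable maps. Evaluating~\eqref{main} at a parameter $\theta$ and a measurable rectangle $A \times B \subseteq V \times X$, and writing $S = s^{-1}(A)$, we get
	\[
		\mathbb{E}_\theta[1_S\,1_B]
		= \mathbb{E}_\theta[1_S\,\mathbb{P}(B|t)]
		= \mathbb{E}_\theta[\mathbb{P}(S|t)\,\mathbb{P}(B|t)]
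		= \mathbb{E}_\theta[\mathbb{P}(S|t)\,1_B].
	\]
	As $B$ is arbitrary, $1_S = \mathbb{P}(S|t)$ almost surely for every $\theta$.
\end{ex}

\begin{rem}
	Theorem~\ref{bahadur} applies to Markov categories that are not positive, such as that of quasi-Borel spaces~\cite{dilations}. Moreover, we have never used determinism. So Lemma~\ref{key} and Theorems~\ref{basu} and~\ref{bahadur} remain true if arbitrary morphisms out of $X$ are admitted as statistics, with sufficiency still defined by~\eqref{witness}.
\end{rem}

\section{Positivity and the Fisher--Neyman theorem}
\label{sec_fn}

We close with the remaining theorem on sufficiency from~\cite{fritz}, in order to show where positivity does matter. Here we claim no simplification: the proof is Fritz's~\cite[Theorem~14.5]{fritz}, written out in our notation. A generalization is due to Parzygnat~\cite[Section~8]{parzygnat}.

\begin{defn}
	Given $q : A \to Y$, a morphism $e : Y \to Z$ is \emph{$q$-a.s.\ deterministic} if $\cop_Z\,e \ase{q} \pair{e,e}$. The category $\Cat$ is \emph{strictly positive} if $\pair{g,\id}f \ase{q} \pair{gf,f}$ for all composable $q$, $f$, $g$ such that $gf$ is $q$-a.s.\ deterministic.
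\end{defn}

\begin{thm}[Fisher--Neyman]
	\label{fn}
	Let $\Cat$ be strictly positive and $s : X \to V$ a statistic. Then $\alpha : V \to X$ is a witness for $s$ if and only if $\alpha sp = p$ and $s\alpha \ase{sp} \id$.
\end{thm}

\begin{proof}
	Put $q := sp$ and $e := s\alpha$. If $\alpha$ is a witness, then $\alpha q = p$ by~\eqref{resample}, and $\pair{\id,e}\,q = \pair{s,s}\,p = \pair{\id,\id}\,q$ by~\eqref{slide} and determinism of $s$.

	Conversely, assume the two conditions. The second one gives $\pair{he,k}\,q = \pair{h,k}\,q$ for all $h$ and $k$ with domain $V$. Together with associativity and commutativity of copying, this shows
	\[
		\pair{e,e,\id}\,q = \pair{\id,e,\id}\,q = \pair{\id,\id,\id}\,q = \pair{\cop_V\,e,\id}\,q.
	\]
	So $e = s\alpha$ is $q$-a.s.\ deterministic, and strict positivity supplies the middle step of
	\[
		\pair{s,\id}\,p = \pair{s,\id}\,\alpha q = \pair{e,\alpha}\,q = \pair{\id,\alpha}\,q. \qedhere
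	\]
\end{proof}

\begin{ex}
	Let $\FinStoch_\pm$ be the Markov category of finite sets and real matrices with column sums $1$~\cite[Example~11.27]{fritz}. Take $\Theta = I$, and let $p$ have weights $1,1,-1$ on $X = \{x_0,x_1,x_2\}$. Define $s : X \to \{0,1\}$ by $s(x_0) = 0$ and $s(x_1) = s(x_2) = 1$, so that $sp$ is the point mass at $0$. Then $\alpha := p\,\del$ satisfies both conditions of Theorem~\ref{fn}. However, $s$ has no witness at all: the left-hand side of~\eqref{witness} gives weight $1$ to $(1,x_1)$, while the right-hand side always gives it weight $0$.

	Thus the Fisher--Neyman theorem fails in $\FinStoch_\pm$, although the theorems of Basu and Bahadur hold there.
\end{ex}

\end{document}
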